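\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\wec}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Growth Rates and Pointed Cube Terms]
{Growth Rates and Pointed Cube Terms:\\
\vspace{2mm}{\normalsize\rm a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kearnes, Kiss and Szendrei
that a set of basic identities restricts growth rates exactly when it
entails a pointed cube term. For a pointed $k$-cube term the proof
yields the optimal bound $O(n^{k-1})$, whatever the number of constants.
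\end{abstract}

\maketitle

\section{Introduction}

The \emph{growth rate} of an algebra $\m A$ is the function $d_{\m A}$
whose value at $n$ is the least number of elements needed to generate
$\m A^n$. Our subject is the effect that identities have on this
function. We begin with the work on which the paper builds.

\subsection{Groups and their expansions}
In the 1974 paper \cite{wiegold}, James Wiegold shows that a nontrivial
finite group grows logarithmically if it is perfect and linearly if it
is not. Martyn Quick and Nik Ru\v skuc \cite{qr} obtain the same
alternative for rings, modules and other expansions of groups. A
$2$-element set without operations has growth rate $2^n$, so the
presence of group operations rules out some growth rates.

\subsection{The theorem of Kearnes, Kiss and Szendrei}
In \cite{kks1}, Keith Kearnes, Emil Kiss and \'Agnes Szendrei determine
which sets $\Sigma$ of basic identities rule out some growth rate: they
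are the sets that entail a pointed cube term
\cite[Theorem~5.2.5]{kks1}. (See Section~\ref{prelim} for the
definitions.) The theorem has two halves.
\begin{enumerate}
\item[(I)] If $\Sigma$ entails no pointed cube term, then every growth
rate is that of an algebra realizing $\Sigma$. The same holds within the
class of finite algebras when $\Sigma$ has finitely many constants
\cite[Theorem~5.1.3 and Remark~5.1.4]{kks1}.
\item[(II)] If $\m A$ has an $m$-ary, $p$-pointed, $k$-cube term, where
$p\geq 1$, and $\m A^{p+k-1}$ is finitely generated, then
$d_{\m A}(n)\in O(n^{\log_w m})$ for $w=2k/(2k-1)$
\cite[Theorem~5.2.1]{kks1}. If $p\leq 1$ and $\m A^k$ is finitely
generated, then $d_{\m A}(n)\in O(n^{k-1})$
\cite[Corollary~5.2.4]{kks1}.
\end{enumerate}
Their proof of (I) goes through Kelly's Completeness Theorem for basic
identities, extracts a small model of $\Sigma$ from the proof of that
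theorem, and combines this model with iterated one-point completions.
Their proof of (II) factors tuples along a labeled $m$-ary tree and
estimates the depth of the tree.

\subsection{Switches and reflections}
Hubie Chen \cite{chen} introduces switchability, which leads to
generating $\m A^n$ by tuples that change value only a bounded number of
times. Dmitriy Zhuk \cite{zhuk} proves that a finite algebra either has
such generating sets or grows exponentially. One can derive polynomial
growth for \emph{finite} algebras with a pointed cube term from
\cite[Theorems~1 and~3]{zhuk}. That route needs the whole dichotomy,
and it covers neither infinite algebras nor (I).

Libor Barto, Jakub Opr\v sal and Michael Pinsker \cite{bop} study
reflections of algebras. Retractions onto subsets are a special case,
and these preserve identities of height at most one. Jeff Shriner
\cite{shriner} proves an analogue of (I) for the subpower membership
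problem.

\subsection{This paper}
We prove the theorem of Kearnes, Kiss and Szendrei
(Theorem~\ref{main}), including both (I) and (II), using nothing beyond
the existence of free algebras.
\begin{enumerate}
\item[(1)] For (I), we retract a free algebra onto its generators and
constants (Theorem~\ref{transfer}). No proof calculus and no iterated
completion is needed, and infinitely many constants require no separate
treatment.
\item[(2)] For (II), a single lexicographic induction replaces the tree
and the depth estimate (Theorem~\ref{bound}).
\item[(3)] The induction gives the exponent $k-1$ for every $p$. This is
best possible (Example~\ref{sharp}), and to our knowledge it is new for
$p\geq 2$.
\end{enumerate}

Several ingredients are borrowed, although all are proved here. The
model of $\Sigma$ that we obtain is the one in
\cite[Definition~4.2.1]{kks1}, and the other operations in
Definition~\ref{B} are adapted from
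\cite[Definition~3.1.1 and Remark~5.1.4]{kks1}. Lemma~\ref{model} is the
standard fact about retractions just mentioned, and Lemma~\ref{input} is
a step in the proof of \cite[Lemma~5.1.1]{kks1}. Factoring a tuple by
applying different cube identities to different blocks of coordinates is
also an idea of \cite{kks1}. Our use of generators that are constant on
intervals follows Chen and Zhuk.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, and $\wec a(i)$ for the $i$-th coordinate
of a tuple $\wec a$. Operations act on tuples coordinatewise. Algebras
are nonempty, but subuniverses may be empty. If $j\leq n$, then $\m A^j$
is a homomorphic image of $\m A^n$, so $d_{\m A}(j)\leq d_{\m A}(n)$.

\subsection{Basic identities and cube terms}
We reserve the name \emph{function symbol} for symbols of positive
arity. A \emph{basic identity} equates two terms, each of which is a
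variable, a constant symbol, or one function symbol applied to variables
and constant symbols. Throughout, $\Sigma$ is a set of basic identities
and $\V$ is the variety it defines in the language of the symbols
occurring in it. We assume that $\Sigma$ is \emph{consistent}, that is,
$\V$ has a member with more than one element.

An algebra $\m A$ \emph{realizes} $\Sigma$ if the identities of $\Sigma$
hold under some interpretation of the function symbols by term
operations of $\m A$ and of the constant symbols by elements of $A$.
This is the formulation in \cite[Section~1]{kks2}. (Remark~\ref{conv}
deals with inconsistent $\Sigma$ and with the other way of treating
constants.) The set $\Sigma$ is \emph{restrictive} if some algebra has a
growth rate that no algebra realizing $\Sigma$ has. It is
\emph{restrictive for finite algebras} if some finite algebra has a
growth rate that no finite algebra realizing $\Sigma$ has.

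A term $F(x_1,\ldots,x_m)$ is a \emph{pointed $k$-cube term} of $\V$ if
$\V$ satisfies identities
\begin{equation}\label{cube}
F(y_{r,1},\ldots,y_{r,m})\approx x\qquad (r=1,\ldots,k),
\end{equation}
where each $y_{r,j}$ is a variable or a constant symbol and no column of
the matrix $[y_{r,j}]$ consists entirely of $x$'s. It is
\emph{$p$-pointed} if $p$ distinct constant symbols occur in the matrix.
A \emph{cube symbol} is a function symbol $F$ such that
$F(x_1,\ldots,x_m)$, with distinct variables, is a pointed $k$-cube term
for some $k$. A cube symbol has arity at least $2$, since an identity
$F(y)\approx x$ with $y$ different from $x$ contradicts consistency.

\section{Which $\Sigma$ restrict growth}

In Subsection~\ref{first} we show that a restrictive $\Sigma$ has a cube
symbol. In Subsection~\ref{second} we bound the growth rate in the
presence of a pointed cube term and deduce the main theorem.
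Subsection~\ref{third} shows that the bound has the right degree.

\subsection{Without a cube symbol, every growth rate occurs}\label{first}

\begin{df}\label{B}
Let $\m A$ be an algebra, let $0\notin A$, and let $\m W$ be the free
algebra of $\V$ over the set $A\cup\{0\}$. By consistency we may regard
$A\cup\{0\}$ as a subset of $W$. Put
\[
B=A\cup\{0\}\cup\{c^{\m W}\mid c\text{ is a constant symbol of }\Sigma\},
\]
and let $\rho\colon W\to B$ fix each element of $B$ and send all other
elements to $0$. The algebra $\m B$ has universe $B$ and the following
operations.
\begin{enumerate}
\item[(a)] For each function symbol $F$ of $\Sigma$, the operation
\[
F^{\m B}(b_1,\ldots,b_m)=\rho\bigl(F^{\m W}(b_1,\ldots,b_m)\bigr).
\]
\item[(b)] For each basic operation of $\m A$, its extension to $B$ that
has value $0$ whenever some argument lies outside $A$.
\item[(c)] For each $z\in B\setminus A$, the binary operation $\wedge_z$
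with $u\wedge_z u=u$, and $u\wedge_z v=z$ for $u\neq v$.
\end{enumerate}
\end{df}

\begin{lm}\label{model}
$\m B$ realizes $\Sigma$.
\end{lm}

\begin{proof}
Interpret $F$ by $F^{\m B}$ and $c$ by $c^{\m W}$. Under any assignment
of elements of $B$ to the variables, each basic term $s$ satisfies
$s^{\m B}=\rho(s^{\m W})$. For variables and constants this holds
because $\rho$ fixes $B$, and for the other basic terms it is (a). So
every basic identity true in $\m W$ is true in $\m B$.
\end{proof}

\begin{lm}\label{input}
Let $F$ be a function symbol of $\Sigma$, let $n\geq 1$, and let
$\wec b_1,\ldots,\wec b_m\in B^n$. If
$\wec a=F^{\m B}(\wec b_1,\ldots,\wec b_m)$ lies in $A^n$ and differs
from every $\wec b_j$, then $F(x_1,\ldots,x_m)$ is a pointed $n$-cube
term of $\V$.
\end{lm}

\begin{proof}
An element of $A$ has no $\rho$-preimage but itself, so
\[
F^{\m W}(\wec b_1(i),\ldots,\wec b_m(i))=\wec a(i)\qquad(i\in[n]).
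\]
The right side is a free generator of $\m W$, and each argument is a
free generator or the value of a constant symbol. Reading the generators
as variables therefore turns these equations into $n$ identities of
$\V$. In the $i$-th one, rename the variables injectively so that
$\wec a(i)$ becomes $x$. Its $j$-th argument is then $x$ only if
$\wec b_j(i)=\wec a(i)$. Since $\wec b_j\neq\wec a$ for all $j$, no
column consists entirely of $x$'s.
\end{proof}

\begin{thm}\label{transfer}
If $\Sigma$ has no cube symbol, then every algebra $\m A$ has the same
growth rate as some algebra realizing $\Sigma$. The latter can be chosen
finite if $\m A$ is finite and $\Sigma$ has finitely many constant
symbols.
\end{thm}

\begin{proof}
A one-element algebra realizes $\Sigma$ itself, so let $|A|>1$. The
algebra $\m B$ of Definition~\ref{B} realizes $\Sigma$, and it is finite
under the stated conditions. It has a nullary operation exactly when
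$\m A$ does, so $d_{\m B}(0)=d_{\m A}(0)$. Let $n\geq 1$.

Suppose that $G$ generates $\m A^n$. In $\m B^n$ it generates all of
$A^n$, by the operations (b). If $\wec b\in B^n$ has a coordinate
$\wec b(i)=z\notin A$, then $\wec b=\wec b'\wedge_z\wec b''$, where
$\wec b'$ and $\wec b''$ arise from $\wec b$ by changing that coordinate
to two different elements of $A$. By induction on the number of
coordinates outside $A$, the set $G$ generates $\m B^n$. Hence
$d_{\m B}(n)\leq d_{\m A}(n)$.

Suppose that $H$ generates $\m B^n$. Let $S$ be the subuniverse of
$\m A^n$ generated by $H\cap A^n$, and put
\[
R=S\cup(B^n\setminus A^n).
\]
We check that $R$ is a subuniverse of $\m B^n$. Let a basic operation
send $\wec b_1,\ldots,\wec b_m\in R$ to $\wec a$; we may assume
$\wec a\in A^n$. If the operation is of type (a) or (c), then $\wec a$
is one of the $\wec b_j$, by Lemma~\ref{input} or by the definition of
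$\wedge_z$. If it is of type (b), then every $\wec b_j$ lies in
$R\cap A^n=S$, so $\wec a\in S$. In all cases $\wec a\in R$. As
$H\subseteq R$, we get $R=B^n$, and so $S=A^n$. Hence
$d_{\m A}(n)\leq d_{\m B}(n)$.
\end{proof}

\subsection{A pointed $k$-cube term gives growth $O(n^{k-1})$}
\label{second}

We shall generate $\m A^n$ from tuples that are arbitrary at $k-1$
marked coordinates and constant on each of the $k$ intervals that remain
when these are removed. The cube identities serve to push marks to the
right. It costs nothing to allow $F$ to be a polynomial operation.

\begin{thm}\label{bound}
Let $\m A$ be an algebra and let $P\subseteq A$ have finite size
$p\geq 1$. Suppose that a polynomial operation $F$ of $\m A$ satisfies
\eqref{cube} for all $x\in A$, where the $k\times m$ matrix $[y_{r,j}]$
has entries in $P\cup\{x\}$ and has an element of $P$ in every column.
Put $q=\min\{p,k\}+k-1$. Then
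\[
d_{\m A}(n)\leq p^k\binom{n}{k-1}\,d_{\m A}(q)
\qquad\text{for all } n\geq k.
\]
\end{thm}

\begin{proof}
A \emph{marking} is a sequence $T=(t_1,\ldots,t_k)$ of integers with
$1\leq t_1<\cdots<t_k\leq n+1$. It is \emph{final} if $t_k=n+1$. With
$t_0=0$, its \emph{gaps} are the $k$ possibly empty sets
$\{i\mid t_{r-1}<i<t_r\}$, $r\in[k]$. Let $X(T)$ be the set of tuples in
$A^n$ that are constant on each gap of $T$, with a value in $P$ that may
depend on the gap.

Choose a final marking and assign an element of $P$ to each of its gaps.
There are $p^k\binom{n}{k-1}$ such choices. Each choice partitions $[n]$
into at most $q$ cells: the singletons $\{t_1\},\ldots,\{t_{k-1}\}$, and
the nonempty sets obtained by uniting all gaps with the same assigned
element. The tuples that are constant on every cell form a subalgebra
isomorphic to $\m A^j$ for some $j\leq q$. Let $S$ be the subuniverse of
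$\m A^n$ generated by all these subalgebras. It has a generating set of
size at most $p^k\binom{n}{k-1}d_{\m A}(q)$, and it contains $X(T)$ for
each final $T$. It also contains all constant tuples, so it is closed
under $F$.

\begin{clm}\label{push}
$X(T)\subseteq S$ for every marking $T$.
\end{clm}

\begin{proof}[Proof of claim]
We use downward induction in the lexicographic order on the finitely
many markings. We may assume that $T$ is not final, so $t_k\leq n$. Let
$\wec a\in X(T)$. Define $\wec b_1,\ldots,\wec b_m\in A^n$ by letting
$(\wec b_1(i),\ldots,\wec b_m(i))$ be a row of the matrix with
$\wec a(i)$ substituted for $x$. Use row $r$ if $t_{r-1}<i\leq t_r$, and
row $k$ if $i>t_k$. By \eqref{cube},
$F(\wec b_1,\ldots,\wec b_m)=\wec a$, so it suffices to show that each
$\wec b_j$ lies in $S$.

Let $r$ be least with $y_{r,j}\in P$. Then $\wec b_j(i)=\wec a(i)$ for
$i\leq t_{r-1}$, and $\wec b_j(i)=y_{r,j}$ for $t_{r-1}<i\leq t_r$. Put
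\[
T'=(t_1,\ldots,t_{r-1},\;t_r+1,\;t_r+2,\;\ldots,\;t_r+k-r+1).
\]
This is a marking, since $t_r+k-r\leq t_k\leq n$. Its first $r-1$ gaps
are those of $T$, its $r$-th gap is $\{i\mid t_{r-1}<i\leq t_r\}$, and
its other gaps are empty. Thus $\wec b_j\in X(T')$. As $T'$ is
lexicographically larger than $T$, we have $\wec b_j\in S$.
\end{proof}

All gaps of the marking $T=(1,\ldots,k)$ are empty, so for this marking
$X(T)=A^n$. By Claim~\ref{push}, $S=A^n$.
\end{proof}

\begin{cor}\label{poly}
Suppose that $\V$ has a $p$-pointed $k$-cube term and that $\m A$
realizes $\Sigma$. If $\m A^{\max\{p,1\}+k-1}$ is finitely generated,
then so is every finite power of $\m A$, and
$d_{\m A}(n)\in O(n^{k-1})$.
\end{cor}

\begin{proof}
The cube term is interpreted by a polynomial operation of $\m A$. Let
$P$ consist of the interpretations of the constants in its matrix, or of
any one element if $p=0$. Substitute an element of $P$ for each variable
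other than $x$, and apply Theorem~\ref{bound} and the monotonicity of
$d_{\m A}$.
\end{proof}

This argument uses only the cube identities, so it applies to any
algebra with a $p$-pointed $k$-cube term. It includes the degree bound
in (II). Indeed, $m\geq 2$ unless $\m A$ is trivial, and
$\ln w\leq 1/(2k-1)$, whence $\log_w m\geq(2k-1)\ln 2>k-1$.

The main theorem now follows.

\begin{thm}[Kearnes, Kiss and Szendrei \cite{kks1}]\label{main}
For a consistent set $\Sigma$ of basic identities with finitely many
constant symbols, these conditions are equivalent.
\begin{enumerate}
\item[(1)] $\Sigma$ is restrictive.
\item[(2)] $\Sigma$ is restrictive for finite algebras.
\item[(3)] $\V$ has a pointed cube term.
\item[(4)] Some function symbol of $\Sigma$, of arity at least $2$, is a
cube symbol.
\item[(5)] Every finite-valued growth rate of an algebra realizing
$\Sigma$ has a polynomial upper bound.
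\item[(6)] No algebra realizing $\Sigma$ has growth rate $2^n$.
\item[(7)] No finite algebra realizing $\Sigma$ has growth rate $2^n$.
\end{enumerate}
Conditions {\rm(1)} and {\rm(3)--(6)} are equivalent for any number of
constant symbols.
\end{thm}

\begin{proof}
{[$(1)\Rightarrow(4)$ and $(2)\Rightarrow(4)$]} These are the
contrapositives of the two assertions of Theorem~\ref{transfer}. Only
the second uses the finiteness of the set of constants.

[$(4)\Rightarrow(3)$ and $(5)\Rightarrow(6)\Rightarrow(7)$] These are
immediate.

[$(3)\Rightarrow(5)$] Apply Corollary~\ref{poly}.

[$(6)\Rightarrow(1)$ and $(7)\Rightarrow(2)$] A $2$-element set without
operations is a finite algebra with growth rate $2^n$.
\end{proof}

\begin{remark}\label{conv}
Our conventions lose nothing of the statement in \cite{kks1}. If
$\Sigma$ is inconsistent, then only one-element algebras realize it, and
all conditions other than (4) hold trivially. Condition (4) then holds
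exactly when $\Sigma$ has a symbol of arity at least $2$, so it fails
for $\Sigma=\{x\approx y\}$.

One may instead require constant symbols to be interpreted by nullary
terms. In that case add the elements $c^{\m W}$ to $\m B$ as nullary
operations. They lie outside $A$, by consistency, so for $n\geq 1$ the
set $R$ in the proof of Theorem~\ref{transfer} is still a subuniverse.
Theorems~\ref{transfer} and~\ref{main} therefore remain true when growth
rates are compared for $n\geq 1$ and for nontrivial algebras. Under this
convention Theorem~\ref{transfer} needs both provisos. An algebra with a
nullary term has $d(0)=0$, and if it is finite it cannot have $d(n)=1$
for all $n\geq 1$, as a one-element set does.
\end{remark}

\subsection{The exponent cannot be lowered}\label{third}

For completeness we include a reduced form of the example in
\cite[Theorem~5.3.1]{kks1}.

\begin{exmp}\label{sharp}
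Let $k\geq 2$, and let $\m A$ have universe $\{0,1,a\}$ and one $k$-ary
operation $F$. Its value is $1$ if all arguments are $1$, is $a$ if one
argument is $1$ and all the others are $a$, and is $0$ otherwise. Then
$F$ satisfies \eqref{cube} for the $k\times k$ matrix with $1$ on the
diagonal and $x$ elsewhere.

Suppose that $\wec u\in\{1,a\}^n$ has exactly $k-1$ coordinates equal to
$a$, and that $F(\wec b_1,\ldots,\wec b_k)=\wec u$. At each of those
coordinates exactly one $\wec b_j$ differs from $\wec u$, and at the
other coordinates none does. So some $\wec b_j$ equals $\wec u$. It
follows that $\wec u$ belongs to every generating set of $\m A^n$, and
hence $d_{\m A}(n)\geq\binom{n}{k-1}$. With Theorem~\ref{bound} this
gives $d_{\m A}(n)\in\Theta(n^{k-1})$.
\end{exmp}

\section{Problems}

Theorem~\ref{bound} settles the exponent, but we have not determined how
far its hypothesis on small powers can be weakened.

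\medskip
\noindent
{\bf Problem 4.1.}
Given $p\geq 1$ and $k\geq 2$, what is the least $q$ such that, for every
algebra $\m A$ with a $p$-pointed $k$-cube term, finite generation of
$\m A^q$ implies finite generation of all finite powers? By
Theorem~\ref{bound} it is at most $\min\{p,k\}+k-1$.

\end{document}
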